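# Partial data inverse problems for the magnetic Schrödinger equation: Hölder stability with a cubic term, nonuniqueness without it

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider a magnetic Schrödinger equation with smooth time-dependent coefficients and a polynomial nonlinearity whose $|u|^2u$ coefficient has no zeros. Small Dirichlet data on one open piece of the boundary and Neumann data on another determine all coefficients up to gauge, with Hölder stability in the interior. The pieces are arbitrary and may be disjoint, the domain need not be convex or simply connected, and nothing is assumed known near the boundary. Without the nonlinearity even uniqueness can fail: on a cube, infinitely many smooth real potentials have the same data outside an arbitrarily thin neighborhood of one face.

## 1. Introduction

Fix $T>0$ and a bounded connected Lipschitz domain $\Omega\subset\mathbb R^n$, $n\ge2$. Put $Q=(0,T)\times\Omega$ and $\Sigma=(0,T)\times\partial\Omega$. We study
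$$
\begin{cases}(i\partial_t+\Delta_A+q)u=N(t,x,u,\overline u)&\text{in }Q,\\ u=f&\text{on }\Sigma,\\ u=0&\text{at }t=0,\end{cases}
\qquad N=\sum_{\substack{\sigma\ge1\\2\le\sigma+\beta\le M}}B_{\sigma\beta}(t,x)u^\sigma\overline u^{\beta}.\tag{1.1}
$$
Here $\Delta_A=\nabla_A\cdot\nabla_A$ with $\nabla_A=\nabla+iA$. All coefficients belong to $C^\infty(\overline Q)$, and $A,q$ are real.

Let $\Gamma_1,\Gamma_2$ be nonempty open subsets of the smooth part of $\partial\Omega$. The measurement is the Dirichlet-to-Neumann (DN) map
$$
\Lambda_{A,q,N}f=\nu\cdot\nabla_Au|_{(0,T)\times\Gamma_2},\qquad f\in C_c^\infty((0,T)\times\Gamma_1)\text{ small}.
$$
A *gauge* is a smooth function $G(t,x)$ of modulus one. The substitution $u\mapsto Gu$ changes the coefficients into
$$
A^G=A+i\overline G\nabla G,\qquad q^G=q-i\overline G\partial_tG,\qquad B^G_{\sigma\beta}=G^{1-\sigma+\beta}B_{\sigma\beta},
$$
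and preserves the DN map if $G=1$ on $\Gamma_1\cup\Gamma_2$. We ask whether this is the only obstruction, and how stable the recovery is.

For the linear equation with full data, uniqueness is due to Eskin [11] and Hölder stability to Kian and Soccorsi [16]. With Neumann data on an arbitrary open set, the global results assume knowledge of the coefficients near all of $\partial\Omega$ and use Dirichlet data on all of $\Sigma$. This is the setting of the logarithmic-type estimates of Bellassoued and Ben Fraj [3] and of Lai, Lu and Zhou [19]. It is also the setting of the uniqueness theorem for (1.1) by Lai, Uhlmann and Yan [20], which is our starting point, and of Kumar, Liu and Vashisth [17]. Sources in a neighborhood of $\partial\Omega$ are used in [23]. With inputs on a patch, [19] recovers a quadratic coefficient at the points lying on suitable chords with both ends in the patch.

One patch is known to suffice for time-independent coefficients [2, 15], and the same has been announced for the elliptic Calderón problem [24]. For smooth time-dependent coefficients, local unique continuation can fail [21], although it holds under Gevrey 2 regularity in time [13].

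### 1.1. Main results

Let $\mathcal B$ be a set of triples $(A,q,N)$ whose coefficients are bounded in $C^\infty(\overline Q)$ and satisfy $|B_{21}|\ge c_0>0$. Let $\|f\|$ be the infimum of the $C^{n+2}(\overline Q)$ norms of smooth extensions of $f$ that vanish near $t=0,T$. For two triples in $\mathcal B$ and a fixed small $r_0>0$, set
$$
\mathfrak d=\sup\big\{|\langle\Lambda_1f-\Lambda_2f,g\rangle|:\ \|f\|\le r_0,\ \|g\|\le1\big\},
$$
where $f\in C_c^\infty((0,T)\times\Gamma_1)$ and $g\in C_c^\infty((0,T)\times\Gamma_2)$.

**Theorem 1.1.** *For every compact $\mathcal K\subset Q$ there are $C,\theta>0$ with the following property. For any two triples in $\mathcal B$ there is a gauge $G$ near $\mathcal K$ such that*
$$
\sup_{\mathcal K}\Big(|A_1-A_2^G|+|q_1-q_2^G|+\sum_{\sigma,\beta}|B_{1,\sigma\beta}-B^G_{2,\sigma\beta}|\Big)\le C\mathfrak d^\theta .
$$
*If $\mathfrak d=0$, the triples are related on all of $Q$ by a gauge with boundary value one on $(0,T)\times(\Gamma_1\cup\Gamma_2)$.*

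In particular, the magnetic field $dA$, the electric field $\partial_tA+\nabla q$ and $B_{21}$ depend Hölder continuously on the data. The second theorem concerns the linear equation.

**Theorem 1.2.** *Suppose that $\Omega\cap\{x_1<d\}=(0,d)\times\Omega'$ for some $0<d\le1$. There are real smooth functions $V(t,x_1)$ and $V_\varepsilon(t,x_1)$, $0<\varepsilon<\varepsilon_0$, periodic in $t$ and zero for $x_1\ge d$, such that $V_\varepsilon\to V$ in $C^\infty$ as $\varepsilon\to0$ and*
$$
V_\varepsilon\not\equiv V\ \text{ in }Q,\qquad \Lambda_{0,V_\varepsilon,0}=\Lambda_{0,V,0}
$$
*for every $T>0$ and all $\Gamma_1,\Gamma_2\subset\{x_1>d\}$.*

These potentials are not related by an allowed gauge, since $\nabla G=0$ forces $G=1$. Thus, on a cube, the linear problem is not uniquely solvable, while adding $|u|^2u$ makes it Hölder stable from far smaller data sets.

The estimate in Theorem 1.1 is interior, and $\theta$ depends on $\mathcal K$ and the geometry. Unlike [20], it requires $B_{21}\ne0$. The domains in Theorem 1.2 have an edge, and we do not settle the linear problem on Euclidean domains with smooth boundary.

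The idea behind Theorem 1.1 is that three wave packets whose velocities are vertices of a rectangle produce a fourth. Iterating this, we steer a packet from $\Gamma_1$ to any point, in any direction, and then on to $\Gamma_2$. Later generations are made faster, so the measurement ends before any other packet reaches the boundary. Reflections and unique continuation therefore never enter.

Creating waves by nonlinear interaction goes back to Kurylev, Lassas and Uhlmann [18]. For hyperbolic equations it was applied to connections in [6], to disjoint data in [12], and to Hölder stability in [22]. Iterated resonant rectangles appear in [7], and the corresponding geometric optics in [5].

Theorem 1.2 uses transformation operators and triangular factorization [14, 26], together with an infinite sequence of frequencies as in counterexamples to unique continuation [1, 21]. Cylinders were used for elliptic nonuniqueness with disjoint data in [9, 10]. See [8] for smooth elliptic counterexamples of another kind.

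### 1.2. Outline

Section 2 treats the forward problem. Section 3 constructs trees of rays, and Section 4 the geometric optics (GO) solutions carried by them. Sections 5 and 6 recover the coefficients. Theorem 1.2 is proved in Appendix A.

## 2. Preliminary results and the forward problem

### 2.1. Function spaces and notation

Write $P=i\partial_t+\Delta_A+q$ and $\varrho(x)=\operatorname{dist}(x,\partial\Omega)$. Constants are uniform over $\mathcal B$. We may assume that $\mathfrak d$ is small. The notation $Y\approx Z$ means that, on each compact set of the variables involved, $|Y-Z|\le C\mathfrak d^\theta$ for some $C,\theta>0$. For functions with uniform local $C^\infty$ bounds, interpolation allows us to differentiate this relation.

Let $X$ consist of the functions on $(-\infty,T)\times\Omega$ that vanish for $t<0$ and have finite norm
$$
\|u\|_X=\sum_{j=0}^n\|\partial_t^ju\|_{L^\infty_tL_x^{2n/j}} .
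$$
By the Leibniz rule and Hölder's inequality, $X$ is a Banach algebra.

### 2.2. Well-posedness

**Proposition 2.1.** *(a) For $F\in X$, the equation $Pu=F$ has a unique solution $u=\mathcal SF\in X\cap L^\infty_tH^1_0$. The operator $\mathcal S$ is bounded, also on shorter time intervals.*

*(b) For $\|f\|\le r_0$, problem (1.1) has a unique solution $u\in X\cap L^\infty_tH^1$. It depends smoothly on $f$, with uniformly bounded derivatives.*

*Proof.* (a) The functions $u_j=\partial_t^ju$ satisfy
$$
Pu_j=\partial_t^jF+\sum_{i<j}\big(\nabla\cdot(a_{ij}u_i)+b_{ij}u_i\big)\tag{2.1}
$$
with smooth coefficients. Put $E^2=\sum_{j\le n}\|u_j(t)\|_{L^2}^2$ and pair (2.1) with $u_j$. The real parts give $\sum_{j<n}\|u_j\|_{H^1}\le C(E+\|F\|_X)$. The imaginary parts then give $(E^2)'\le C(E^2+\|F\|_X^2)$. These computations hold for Galerkin approximations, as in [20], so Gronwall's lemma yields existence with these bounds. Uniqueness follows from conservation of the $L^2$ norm.

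We now use Stampacchia's estimate [25]: if $w\in H^1_0(\Omega)$ and $\Delta w=g_0+\nabla\cdot g$, then $\|w\|_{L^r}\le C\|(g_0,g)\|_{L^p}$ whenever $p\ge2$ and $1/p-1/r<1/n$. By (2.1), bounds for $u_0,\dots,u_{j+1}$ in $L^{2n/(j+1)}$ give bounds for $u_0,\dots,u_j$ in $L^{2n/j}$. Descending from $j=n-1$ proves (a).

(b) Extend $f$ and apply the implicit function theorem in $X$ to $u=f+\mathcal S(N(u)-Pf)$. Two bounded solutions agree by the $L^2$ estimate. ∎

The DN map is understood weakly:
$$
\langle\Lambda f,g\rangle=\int_Q\nabla_Au\cdot\overline{\nabla_Ag}+\big(N(u)-i\partial_tu-qu\big)\overline g .
$$

### 2.3. An integral identity

Take $f=\sum_{e=1}^\ell\varepsilon_ef_e$ with real $\varepsilon_e$ and $\ell\ge2$. For $I\subset\{1,\dots,\ell\}$ put $u_I=\prod_{e\in I}\partial_{\varepsilon_e}u|_{\varepsilon=0}$. If $|I|\ge2$, then $u_I=\mathcal SF_I$, where
$$
F_I=\sum_{\sigma,\beta}B_{\sigma\beta}\sum u_{I_1}\cdots u_{I_\sigma}\,\overline{u_{I_{\sigma+1}}\cdots u_{I_{\sigma+\beta}}}\tag{2.2}
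$$
and the inner sum runs over ordered partitions of $I$. For the full index set, integration by parts gives
$$
\mathcal I:=\partial_{\varepsilon_1}\cdots\partial_{\varepsilon_\ell}\langle\Lambda f,g\rangle|_{\varepsilon=0}=\int_Q F_I\overline g-u_I\overline{Pg}.\tag{2.3}
$$
Approximating this derivative by finite differences and using Proposition 2.1(b), we get
$$
|\mathcal I_1-\mathcal I_2|\le C\mathfrak d^{1/(\ell+1)}\|g\|\prod_e\|f_e\|.\tag{2.4}
$$

## 3. Trees of rays

### 3.1. Resonances

For $\varsigma\in\{0,\pm1\}^m$ and $v_1,\dots,v_m\in\mathbb R^n$, define
$$
R_\varsigma=\Big|\sum\varsigma_iv_i\Big|^2-\sum\varsigma_i|v_i|^2 .
$$
Suppose that $m=\sigma+\beta\ge2$ and that $\varsigma$ has $\sigma\ge1$ entries $+1$ and $\beta$ entries $-1$. The inputs $v_i$ and the output $v=\sum\varsigma_iv_i$ form a *resonance of type* $(\sigma,\beta)$ if they are nonzero and pairwise distinct, and $R_\varsigma=0$. The resonance is *simple* if $R_{\varsigma'}\ne0$ for every $\varsigma'\neq\varsigma$ with at least two nonzero entries.

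The *cubic* type is $\varsigma=(1,-1,1)$. Here $R_\varsigma=2(v_1-v_2)\cdot(v_3-v_2)$, so $v_1,v_2,v_3,v$ form a rectangle.

**Lemma 3.1.** *Simple resonances of every type exist and are dense among the resonances of that type.*

*Proof.* The matrix $\varsigma\varsigma^{T}-\operatorname{diag}\varsigma$ has a zero diagonal entry and no zero off-diagonal entry. Hence $R_\varsigma$ is indefinite of rank at least $2n\ge4$. It is therefore irreducible and has regular real zeros. A polynomial that vanishes on its real zero set near a regular zero is divisible by it.

Every resonance is a regular zero, because $\nabla_{v_i}R_\varsigma=2\varsigma_i(v-v_i)$. Comparing off-diagonal and then diagonal entries shows that no form $R_{\varsigma'}$ above is a multiple of $R_\varsigma$. The remaining conditions exclude only proper linear subspaces. ∎

### 3.2. Generic trees

A *tree* is a finite family of space-time lines $\gamma_e(s)=x_e+sv_e$, called *rays*, indexed by the edges of a rooted combinatorial tree. At each vertex, the input rays and one output ray pass through a common point, and their velocities form a resonance.

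*Leaves* are the rays that are not outputs, and the *root* is the ray that is not an input. Every other ray runs from one vertex to the next in a time, its *duration*, which we require to be nonnegative. Rays continue past the vertex where they are used. All vertices but at most one are cubic, and the tree is called cubic if all are.

Fix the combinatorial type and put the last vertex at time zero. The velocities, the durations and the position of the last vertex range over a locally closed semialgebraic set $\mathcal Z$. A tree is *$\eta$-separated* if the following are all at least $\eta$: the durations, the numbers $|R_{\varsigma'}|$ above, and the distances between rays with no common vertex.

**Lemma 3.2.** *For compact $\mathcal F\subset\mathcal Z$ there is $p$ such that, for small $\mu$, every tree in $\mathcal F$ is within distance $\mu$ of a $\mu^p$-separated tree.*

*Proof.* Put $\hat v_e=(1,v_e)$ and let $Y_e$ be a vertex on $e$. For rays with no common vertex, set
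$$
D_{ee'}=|\hat v_e\wedge\hat v_{e'}\wedge(Y_e-Y_{e'})|^2 .
$$
Let $D$ be the product of all $D_{ee'}$, all $R_{\varsigma'}$ and all durations. We claim that each factor is nonzero on a dense subset of $\mathcal Z$.

A small change of the resonance at one vertex extends to the whole tree: apply a rotation and a dilation to the velocities on each adjoining branch. So Lemma 3.1 handles the factors $R_{\varsigma'}$.

For $D_{ee'}$, use induction on the length of the path from $e$ to $e'$. One of its two end vertices is cubic, say the one joining $e$ to the next edge $c$. By induction, or by the definition of a resonance, we may assume $v_c\ne v_{e'}$. Rotating and dilating that rectangle about $v_c$ moves $v_e$ through an open set, while $v_c$ and $v_{e'}$ stay fixed. Since $n\ge2$, we can arrange $\hat v_e\wedge\hat v_{e'}\wedge\hat v_c\ne0$. Changing the duration of $c$ then makes $D_{ee'}\neq0$.

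Enlarge $\mathcal F$ to a compact semialgebraic set. The function
$$
\mu\longmapsto\inf_{\mathsf T\in\mathcal F}\ \sup\{|D(\mathsf T')|:\mathsf T'\in\mathcal Z,\ |\mathsf T'-\mathsf T|<\mu\}
$$
is positive by compactness, and it is semialgebraic. Such a function is bounded below by a power of $\mu$ near zero [4, §2.6]. All factors of $D$ are bounded above, so the lemma follows. ∎

### 3.3. Reaching every point

Choose distinct points $z_j\in\Gamma_j$. Let $C_1$ be the open cone of half-angle $\pi/4$ about the inner normal at $z_1$, and $C_2$ the one about the outer normal at $z_2$. Take $y_j\in\Omega$ on these normals and very close to $z_j$.

Let $U_1,U_2\subset\Omega$ be the caps that $\partial\Omega$ cuts off the cones $y_1-C_1$ and $y_2+C_2$. Their open bases $\Gamma_j'\subset\Gamma_j$ are almost flat. A line through a point of $U_j$ with direction in $C_j$ reaches $\Gamma'_j$ inside $U_j$ and crosses it uniformly transversally.

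A tree *arrives at* $(x,v)$ if:

- its root passes through $x$ at time zero with velocity $v$, at or after the last vertex;
- each leaf has velocity in $C_1$ and its vertex in $U_1$;
- each ray lies in $\Omega$ from its first vertex until time zero.

We include single rays with $(x,v)\in U_1\times C_1$. The *lifetime* is the first positive time at which a ray other than the root meets $\partial\Omega$.

Arriving trees can be rescaled in time and moved by small rigid motions. Trees arriving at the same point can be joined by a resonance. The root of a tree with a vertex can be prolonged inside $\Omega$ for any time below the lifetime.

**Lemma 3.3.** *For every $x\in\Omega$ and $v\ne0$, some cubic tree with at least one vertex arrives at $(x,v)$ with lifetime greater than $4\varrho(x)/(3|v|)$.*

*Proof.* The velocities of cubic trees arriving at $x$ form an open cone. Suppose it contains a unit vector $e$. If $0\neq b\perp e$ and $\lambda>0$, the inputs $Re+b$, $Re$, $\lambda e$ belong to the cone for large $R$, and their output is $\lambda e+b$. So the cone contains the half-space $v\cdot e>0$. Repeating this shows that it is $\mathbb R^n\setminus\{0\}$.

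For such $x$, let $\tau$ be the infimum over unit vectors $v$ of the supremal lifetime at $(x,v)$. Lower semicontinuity gives $\tau>0$. For unit vectors $v\perp v'$, the inputs
$$
0.6v+0.4v',\qquad 0.2v,\qquad 0.6v-0.4v'
$$
have output $v$ and lengths below $0.73$. Hence $\tau\ge\min(\tau,\varrho(x))/0.73$, which forces $\tau\ge\varrho(x)/0.73$. This construction gives the required trees at $x$.

Prolonging their roots reaches all of $B(x,\varrho(x))$. The set of points reached is thus open and closed in $\Omega$, and it contains $U_1$. ∎

A tree is *admissible* if it arrives at $(x,v)\in U_2\times C_2$, where $x$ is its last vertex, and its lifetime exceeds the time $s_*$ at which the root exits through $\Gamma_2'$. It has *margin* $\mu$ if all points and velocities required to lie in $\Omega$, $U_j$ or $C_j$ are at distance at least $\mu$ from the complements. Here the rays other than the root are followed from their first vertex until $s_*$.

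**Lemma 3.4.** *Given $(x,v)$ and $\tau>0$, there is a chain of cubic vertices that completes every tree arriving at $(x,v)$ with lifetime above $\tau$ to an admissible tree. The branch containing the given tree has sign $+$ at each new vertex.*

*Proof.* Choose a polygon $x=x_0,\dots,x_k,x_{k+1}=z_2$ with $|x_{i+1}-x_i|<\varrho(x_i)$ for $i<k$. Take $x_k\in U_2$ on the normal at $z_2$, so that $|x_k-z_2|=\varrho(x_k)$. Arrange that no two consecutive directions, starting with $v$, are parallel.

Put $w_{-1}=v$ and take $w_i$ in the direction of $x_{i+1}-x_i$. Let the speeds grow so quickly that the total time is below $\tau$ and the time remaining at $x_i$ is at most $\varrho(x_i)/|w_i|$.

At $x_i$ use the inputs $w_i+b$, $w_{i-1}+b$, $w_{i-1}$, where $b\perp w_i-w_{i-1}$ is small and $b\cdot w_i<0$. Lemma 3.3 supplies the first two. All three are slower than the output $w_i$. So they, and the other rays of the two new trees, remain in $\Omega$ beyond the exit time. ∎

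## 4. Geometric optics solutions

Fix $t_0$ in a compact subset of $(0,T)$ and freeze the coefficients at $t_0$. We attach two numbers $\mathcal A$ and $\mathcal Q$ to a tree by the following rules.

- Each leaf starts on $\Gamma_1'$ with $\mathcal A=1$ and $\mathcal Q=0$.
- Along a ray, multiply $\mathcal A$ by $\exp(-i\int A\cdot dx)$ and add $\int q\,ds$ to $\mathcal Q$.
- At a vertex of type $(\sigma,\beta)$, put $\mathcal A=B_{\sigma\beta}\prod\mathcal A_i^{(\varsigma_i)}$ and $\mathcal Q=\sum\varsigma_i\mathcal Q_i$. Here $z^{(1)}=z$ and $z^{(-1)}=\overline z$.

We stop at the arrival point for an arriving tree, and at the exit point for an admissible tree.

**Proposition 4.1.** *Let an admissible tree with $\kappa$ vertices range over a compact subset of $\mathcal Z$. Suppose that it has margin $\sqrt\delta$ and is $\sqrt\delta$-separated, with $\delta$ small, and let $0<h\le\delta$. There are data $f_e,g$, independent of the coefficients and of norm at most $h^{-C}$, for which*
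$$
\mathcal I=c\,h^\kappa\big(\mathcal J_0+h\mathcal J_1+O(h^2\delta^{-C})\big),\tag{4.1}
$$
$$
\mathcal J_0=\mathsf m\,(\mathcal A+O(\delta)),\qquad \mathcal J_1=\tfrac i2\mathsf m\,(\mathcal A\mathcal Q+O(\delta))+\mathcal J'.\tag{4.2}
$$
*The constant $c\ne0$ and the number $\mathsf m\ge\delta^C$ are independent of the coefficients. The terms $\mathcal J_0,\mathcal J'$ depend only on $A$ and the vertex coefficients near the tree, with Lipschitz constant $\delta^{-C}$ in the $C^2$ norm.*

*A gauge that is uniformly smooth near the tree and equals one on $\Gamma_1'\cup\Gamma_2'$ changes $\mathcal J_0+h\mathcal J_1$ by $O(h^2\delta^{-C})$.*

*Proof.* **Step 1: Elementary solutions.** Put $t=t_0+hs/2$ and work up to $s=s_*+C\delta$. For $\Phi=(v\cdot x-\tau s/2)/h$,
$$
P(e^{i\Phi}a)=e^{i\Phi}\Big(\frac{\tau-|v|^2}{h^2}a+\frac{2i}hX_va+(\Delta_A+q)a\Big),\qquad X_v=\partial_s+v\cdot\nabla_A.\tag{4.3}
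$$
Call an error *negligible* if, for every $J$, sufficiently long expansions make its $X$ norm at most $C_Jh^J\delta^{-C_J}$. Consider the equation $P(e^{i\Phi}a)=e^{i\Phi}F$.

If $|\tau-|v|^2|\ge\sqrt\delta$, repeated division solves it up to a negligible error. The amplitude $a$ gains a factor $h^2$ and is supported in $\operatorname{supp}F$.

If $\tau=|v|^2$, the equation is
$$
X_va=\tfrac{ih}2(\Delta_A+q)a-\tfrac{ih}2F,\tag{4.4}
$$
which we solve in powers of $h$ by integrating along lines of velocity $v$. In both cases, Proposition 2.1 turns negligible errors in the equation into negligible errors in the solution.

Let $\Phi_e$ be the phase with $(v,\tau)=(v_e,|v_e|^2)$. Fix $0\le\psi\in C_c^\infty(\mathbb R^n)$ equal to one near zero. For a leaf $e$, let $f_e$ be the boundary value of $e^{i\Phi_e}\psi((x-\gamma_e(s))/\delta)$ near its entrance point. Define $g$ in the same way at the exit point of the root.

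By (4.4), $u_{\{e\}}$ is, up to a negligible error, a GO solution in a tube of radius $C\delta$ about $e$. The margin ensures that this tube does not meet the boundary again.

**Step 2: Interactions.** Let $I_e$ be the set of leaves that feed a ray $e$. We claim that the following holds for proper subsets $I$ of the leaves, up to negligible errors.

1. If $I=I_e$, then $u_I$ is a wave $e^{i\Phi_e}a_e$ in the forward tube about $e$, plus nonresonant terms within $C\delta$ of the vertex that creates $e$.
2. If $I$ is the union of the $I_e$ over at least two, but not all, inputs of one vertex, then $u_I$ consists of nonresonant terms within $C\delta$ of that vertex.
3. Otherwise $u_I=0$.

Use (2.2) and induction on $|I|$. By separation, the factors of a product can overlap only near one vertex. Their index sets are disjoint, so each is a union of input sets of that vertex.

The phase of the product is therefore $\sum\varsigma_i'\Phi_{e_i}$, with $\tau-|v|^2=-R_{\varsigma'}$. It is resonant only for $\varsigma'=\varsigma$. Step 1 now proves the claim.

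The resonant source at a vertex is $\sigma!\beta!B_{\sigma\beta}\prod a_{e_i}^{(\varsigma_i)}$, plus products with a factor of the second kind. Those products carry two more powers of $h$.

**Step 3: The measurement.** Extend $g$ as a backward GO solution along the root, and cut it off at a time of order $\delta$ before the last interaction begins. For the full index set, $u_I$ is negligible there by causality. So the second term of (2.3) is negligible.

In the first term, nonresonant phases contribute negligibly, by integration by parts. Each earlier vertex supplies a factor $h$ through (4.4), and the last supplies one through $dt=h\,ds/2$. This proves (4.1).

Writing out the transport integrals expresses $\mathcal J_0$ as an integral of $\mathcal A$ over trees with the same velocities and with vertices displaced by $O(\delta)$. The coefficients are evaluated at times $t_0+O(h)$. The weight is a product of values of $\psi$, and it equals one for displacements below a small multiple of $\delta$. Its mass $\mathsf m$ is thus at least $\delta^C$.

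The term $\mathcal J_1$ arises from inserting $\frac i2(\Delta_A+q)$ once along a ray. The insertions of $q$ give the first part of $\mathcal J_1$ in (4.2), and those of $\Delta_A$ define $\mathcal J'$. The Lipschitz bounds follow from these formulas.

Finally, (4.4) is gauge covariant, and it determines its solutions to relative order $h^2$. This gives the last assertion. ∎

**Proposition 4.2.** *For admissible trees with margin $\mu<1$ in a compact subset of $\mathcal Z$,*
$$
|\mathcal A_1-\mathcal A_2|\le C\big(\mu+\mu^{-C}\mathfrak d^{\theta}\big).\tag{4.5}
$$
*In particular, $\mathcal A_1\approx\mathcal A_2$ on compact families of admissible trees.*

*Proof.* By Lemma 3.2, move the tree by a small multiple of $\mu$ so that Proposition 4.1 applies with $\delta$ a fixed power of $\mu$. This changes $\mathcal A_j$ by $O(\mu)$. Take $h$ to be a sufficiently high power of $\delta$, and combine (2.4), (4.1) and (4.2). For the last assertion, choose $\mu$ to be a small power of $\mathfrak d$. ∎

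## 5. Recovery of the magnetic and electric potentials

All trees in this section are cubic, so $|\mathcal A_j|$ is bounded above and below. Put $\widetilde A=A_1-A_2$ and $\Omega^+=\Omega\cup\Gamma_1'\cup\Gamma_2'$. We suppress $t_0$ from the notation.

### 5.1. Recovery of $A$

**Proposition 5.1.** *There is a function $\Theta$ on $(0,T)\times\Omega^+$, with uniform local $C^\infty$ bounds and equal to one on $\Gamma_1'\cup\Gamma_2'$, such that*
$$
(\nabla+i\widetilde A)\Theta\approx0,\qquad|\Theta|\approx1.\tag{5.1}
$$
*Moreover, $B_{1,21}\approx B_{2,21}$ in $Q$.*

*Proof.* **Step 1: Interior points.** For a tree arriving at $(x,v)$, let $\Theta(x,v)=\mathcal A_1/\mathcal A_2$. Two such trees can be completed by the same chain from Lemma 3.4, which multiplies both ratios by the same factor. By Proposition 4.2, $\Theta(x,v)$ is independent of the tree up to $\approx$. This is locally uniform, since trees and chains follow small changes of $(x,v)$ by rigid motions and rescaling.

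Rescaling time does not change $\mathcal A$, so $\Theta$ is homogeneous of degree zero in $v$. For a unit vector $e$ and $0\ne b\perp e$, use the resonance
$$
(\lambda e,\ \lambda'e,\ \lambda'e+b)\longmapsto\lambda e+b,\qquad\lambda,\lambda'>0,\quad\lambda\neq\lambda'.\tag{5.2}
$$
Produce its first two inputs by the same tree run at two speeds. Then
$$
\Theta(x,\lambda e+b)\approx\frac{B_{1,21}}{B_{2,21}}(x)\,|\Theta(x,e)|^2\,\Theta(x,\lambda'e+b).\tag{5.3}
$$
Vary $\lambda'$ with $\lambda$ fixed. Any two directions at an acute angle arise in this way, so $\Theta(x,v)\approx\Theta(x)$ is independent of $v$. Then (5.3) gives
$$
B_{1,21}|\Theta|^2\approx B_{2,21}.\tag{5.4}
$$

The translates of one tree give a local representative of $\Theta$ that is smooth in $(t_0,x)$. Prolonging a root gives, for small $s\ge0$,
$$
\Theta(x+sv)\approx\Theta(x)\exp\Big(-i\int_0^sv\cdot\widetilde A(x+s'v)\,ds'\Big).
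$$
Differentiating yields the first relation of (5.1) in $Q$.

**Step 2: Points of $\Gamma_j'$.** For $x\in U_j\cup\Gamma_j'$ and $v\in C_j$, let $\Theta^j_v(x)=\exp(-i\int\widetilde A\cdot dx)$, integrated from $\Gamma_j'$ to $x$ along the line with direction $v$. This function is smooth, equals one on $\Gamma_j'$, and satisfies $v\cdot(\nabla+i\widetilde A)\Theta_v^j=0$.

Fix $z\in\Gamma_j'$. Let $\nu\in C_j$ be the unit normal at $z$, and let $e$ be a unit vector at angle $1/10$ from $\nu$. Write $\nu=\lambda_0e+b$ with $b\perp e$. We claim that, up to the boundary near $z$,
$$
\Theta^j_{e+b}\approx\Theta^j_\nu.\tag{5.5}
$$

For $j=1$, use (5.2) at $x$ with three leaves, $\lambda=1/2$ and $\lambda'\in\{\lambda_0,1\}$. All four rays point inward. Prolong the common output by a small fixed distance and attach a fast chain. The two ratios $\mathcal A_1/\mathcal A_2$ differ exactly by the factor $\Theta^1_{e+b}(x)/\Theta^1_\nu(x)$.

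For $j=2$, use (5.2) at $x$ as the last vertex, with $\lambda'=1/2$ and $\lambda\in\{\lambda_0,1\}$. Obtain each input $v_i$ by prolonging a tree from Lemma 3.3 that arrives at $x-r v_i/|v_i|$, with $r$ small and fixed. These points have $\varrho\ge0.9r$, so the earlier rays outlive the exit when $\varrho(x)\ll r$. Since $b\cdot\nu>0$, the root has strictly larger normal velocity than each input, and it exits first. The two ratios differ exactly by the factor $\Theta^2_\nu(x)/\Theta^2_{e+b}(x)$.

In both cases the trees lie in a compact subset of $\mathcal Z$ and have margin at least $c\varrho(x)$. Estimate (4.5) proves (5.5) where $\varrho(x)$ exceeds a small power of $\mathfrak d$. Lipschitz continuity covers the remaining layer.

As $e$ varies, the vectors $\nu$ and $e+b$ span $\mathbb R^n$. Hence $(\nabla+i\widetilde A)\Theta^j_\nu\approx0$ near $z$.

**Step 3: Patching.** The same trees show that $\Theta^j_\nu\approx\Theta$ at interior points near $z$. Two boundary representatives agree up to $\approx$ near the boundary, by integrating their equations from $\Gamma_j'$. A partition of unity now gives $\Theta$.

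Since $\widetilde A$ is real, $\nabla|\Theta|^2\approx0$. Connectedness and the boundary value give $|\Theta|\approx1$, and (5.4) finishes the proof. ∎

On any fixed compact set, $G=\Theta/|\Theta|$ is a gauge once $\mathfrak d$ is small, and
$$
A_1\approx A_2^G,\qquad B_{1,21}\approx B_{2,21}^G,\qquad G=1\text{ on }\Gamma_1'\cup\Gamma_2'.\tag{5.6}
$$

### 5.2. Recovery of $q$

**Proposition 5.2.** *We have $q_1\approx q_2^G$ in $Q$.*

*Proof.* Let $\widetilde{\mathcal Q}$ be the number $\mathcal Q$ formed with $\widetilde q=q_1-q_2^G$. In Proposition 4.1, replace the second triple by its gauge transform. By (5.6), the terms $\mathcal J_0$ and $\mathcal J'$ for the two triples differ by $O(\delta^{-C}\mathfrak d^\theta)$. Therefore
$$
|\widetilde{\mathcal Q}|\le C\big(\delta+h\delta^{-C}+h^{-C}\mathfrak d^\theta\big).
$$
Choosing parameters as in Proposition 4.2 gives $\widetilde{\mathcal Q}\approx0$ on compact families of admissible trees.

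As before, the value $\Psi(x,v)$ of $\widetilde{\mathcal Q}$ on an arriving tree is independent of the tree up to $\approx$. At fixed $x$ it is homogeneous of degree $-1$, and for every cubic resonance
$$
\Psi(v)\approx\Psi(v_1)-\Psi(v_2)+\Psi(v_3).
$$

Take $e\perp e'$ of equal length, and put $H(\lambda,\lambda')=\Psi(\lambda e+\lambda'e')-\Psi(\lambda e)-\Psi(\lambda'e')$. The resonances (5.2) give $H(1,1)\approx H(2,1)\approx H(2,2)$, while homogeneity gives $H(2,2)\approx H(1,1)/2$. Thus $\Psi(e+e')\approx\Psi(e)+\Psi(e')$.

Applying this also to the orthogonal pair $e\pm e'$, we find
$$
\tfrac12\Psi(e)\approx\Psi(e+e')+\Psi(e-e')\approx2\Psi(e)+\Psi(e')+\Psi(-e').
$$
Put $E=\Psi(e)+\Psi(-e)$ and define $E'$ similarly. Then $3E\approx-4E'$ and $3E'\approx-4E$. Hence $E'\approx0$, and so $\Psi\approx0$.

Prolonging a root now gives $\int_0^s\widetilde q(x+s'v)\,ds'\approx0$. Differentiate in $s$. ∎

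## 6. Recovery of the nonlinear coefficients

**Proposition 6.1.** *For all $\sigma,\beta$ in (1.1), $B_{1,\sigma\beta}\approx B^G_{2,\sigma\beta}$ in $Q$.*

*Proof.* Place a resonance of type $(\sigma,\beta)$ from Lemma 3.1 at $x$. Supply its inputs by Lemma 3.3, and complete the tree by Lemma 3.4.

The number $\mathcal A$ of this admissible tree is unchanged by $G$. It equals $B_{\sigma\beta}(t_0,x)$ times a factor that is bounded away from zero and involves only $A$ and $B_{21}$. By (5.6), these factors agree up to $\approx$ for the first triple and the transformed second triple. Apply Proposition 4.2. ∎

### 6.1. Proof of Theorem 1.1

The estimate follows from (5.6) and Propositions 5.2 and 6.1.

If $\mathfrak d=0$, each relation $\approx$ is an equality, and $G=\Theta$ is defined on all of $(0,T)\times\Omega^+$. The equation $\nabla G=-i\widetilde AG$ determines $G$ from its value on either base. Moving $z_1$ and $z_2$ one at a time therefore leaves $G$ unchanged. This shows that $G=1$ on all of $\Gamma_1\cup\Gamma_2$. ∎

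## Appendix A. Nonuniqueness for the linear Schrödinger equation

Notation in this appendix is independent of Sections 3–6, and $x,y$ are real variables. Put
$$
P_q=i\partial_t+\partial_x^2+q,\qquad\mathcal L=i\partial_t+\partial_x^2-\partial_y^2,
$$
$$
[q]=q(t,x)-q(t,y),\qquad DK=\frac d{dx}K(t,x,x).
$$
Let $Lu=u+\int_0^xK(t,x,y)u(t,y)\,dy$. If $K|_{y=0}=0$ and $u|_{x=0}=0$, integration by parts gives
$$
P_{q-2DK}Lu-LP_qu=\int_0^x\mathcal F(K)u\,dy,\qquad\mathcal F(K):=\mathcal LK+([q]-2DK)K.\tag{A.1}
$$
We seek a real $q$ and a nonzero solution of $\mathcal F(K)=0$ that vanishes for $x\ge d/2$. Each step of the construction moves the error into a thin strip beyond the support of $K$. There, oscillations built into $q$ cancel most of it.

### A.1. Function spaces

Functions are $2\pi$-periodic in $(t,x,y)$, with frequencies $\zeta=(\omega,k,l)$ and $|\zeta|=|\omega|+|k|+|l|$. We write $F\equiv G$ for equality on $|x|,|y|\le1$. For $0<a<1$, let $\mathcal X_a$ be the smooth functions that are odd in $y$ and supported in $-5/4\le x\le a$.

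For a small $\gamma>0$ and $\star\in\{-,0,+\}$, set
$$
w_-=(1+|\zeta|)^{-1},\qquad w_0=1,\qquad w_+=(1+|\zeta|)e^{|\zeta|^\gamma},
$$
$$
\|F\|_\star=\sum w_\star|\widehat F|,\qquad\|F\|'_\star=\sum(1+|k|+|l|)w_\star|\widehat F|.
$$
Checking on exponentials gives
$$
\|FG\|_\star\le\|F\|_+\|G\|_\star,\qquad\|DH\|_\star\le\|H\|_\star'.\tag{A.2}
$$
For $\star=-$, the factor $\|F\|_+$ may be replaced by $\sum(1+|\zeta|)|\widehat F|$.

All cutoffs are of Gevrey class 2. A cutoff of scale $\delta$ satisfies $|\chi^{(m)}|\le C^{m+1}m!^2\delta^{-m}$, so $|\widehat\chi(k)|\le Ce^{-c\sqrt{\delta|k|}}$.

Let $p$ denote an absolute constant that may increase finitely many times, and put
$$
\kappa_0(\delta)=C\delta^{-p},\qquad\kappa_+(\delta)=C\delta^{-p}\exp(C\delta^{-p\gamma}).
$$
We shall choose $\gamma$ with $p\gamma\le1/2$. For $\star=0,+$, any sequence bounded by $C\delta^{-2}e^{-c\delta^5|\zeta|^{1/4}}$ has sum at most $\kappa_\star(\delta)$ against the weight $(1+|\zeta|)^2w_\star$.

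Fix an even cutoff $\phi_0$ equal to one on $[-1,1]$ and supported in $(-5/4,5/4)$. Put $\phi=\phi_0(x)\phi_0(y)$.

### A.2. A one-sided right inverse

**Lemma A.1.** *There is an operator $\mathcal E$, preserving oddness in $y$ and with values supported in $|x|\le5/4$, such that $\mathcal L\mathcal EG\equiv G$ and $\|\mathcal EG\|'_\star\le C\|G\|_\star$. For small $\epsilon$ it splits as $\mathcal E^{\rm in}+\mathcal E^{\rm sm}$, where $\mathcal E^{\rm in}$ extends supports at most $2\epsilon$ to the right in $x$, and*
$$
\|\mathcal E^{\rm in}G\|'_-\le C\|G\|_-,\qquad\|\mathcal E^{\rm sm}G\|_\star'\le\kappa_\star(\epsilon)\|G\|_-\quad(\star=0,+).
$$
*The constant $C$ is independent of $\epsilon$.*

*Proof.* We choose fundamental solutions $E_\omega$ of $\partial_x^2-\partial_y^2-\omega$ on $\mathbb R^2$. For $\omega\le0$, take the one whose Fourier transform in $y$ is $-\mathbf 1_{x<0}\sin(\mu x)/\mu$, where $\mu^2=l^2-\omega$. For $\omega\ge1$, take the one whose Fourier transform in $x$ is
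$$
g(k,y)=\frac i{4\mu}\Big((1+\vartheta)e^{i\mu|y|}-(1-\vartheta)e^{-i\mu|y|}\Big),
$$
where $\mu^2=k^2+\omega$, $\vartheta=\operatorname{erf}(k/\sigma)$ and $\sigma^2=\sqrt\omega/10$.

Multiply $E_\omega$ by even cutoffs in $x$ and $y$ that equal one on $[-5/2,5/2]$ and are supported in $(-3,3)$. This defines a periodic kernel $\mathsf E$. On this range the partial transforms are $O((1+\mu)^{-1})$, with bounded first derivative in the remaining variable. Hence $|\widehat{\mathsf E}|\le C/(1+|k|+|l|)$. The operator $\mathcal EG=\phi\,(\mathsf E*\phi G)$ has the first two properties.

Next let $\omega\ge1$ and $0\le\operatorname{Im}k\le\sigma+|\operatorname{Re}k|/2$. In this region
$$
\operatorname{Re}k^2\ge\tfrac12(\operatorname{Re}k)^2-2\sigma^2,\qquad\operatorname{Re}\mu\ge\sqrt{\omega/2},\qquad3|\operatorname{Im}\mu|\le\frac{(\operatorname{Re}k)^2+\sigma^2}{2\sigma^2},
$$
and $\operatorname{Im}\mu$ has the sign of $\operatorname{Re}k$. Since $|1\mp\operatorname{erf}z|\le|e^{-z^2}|$ for $\pm\operatorname{Re}z\ge0$, we obtain $|\partial_y^mg|\le C|\mu|^{m-1}$ for $0<|y|\le3$.

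For $x>0$, move the inverse Fourier integral to the upper boundary of this region. The jumps of $\partial_y^mg$ at $y=0$ are polynomials in $k$, whose integrals against $e^{ikx}$ vanish. So $E_\omega$ is smooth for $x>0$, and
$$
|\partial^\alpha E_\omega|\le C^{m+1}\epsilon^{-2m-1}m!^2e^{-c\epsilon\omega^{1/4}},\qquad x\ge\epsilon/2,\quad|y|\le3,\quad m=|\alpha|.
$$
For $\omega\le0$, $E_\omega$ vanishes there.

Let $\mathsf E'$ be $\mathsf E$ times a cutoff that rises from zero at $x=\epsilon/2$ to one at $x=\epsilon$. Then $|\widehat{\mathsf E'}|\le C\epsilon^{-1}e^{-c\epsilon|\zeta|^{1/4}}$. Let $J$ be convolution with a nonnegative Gevrey 2 mollifier of radius $\epsilon^9$, and use the kernels
$$
\mathsf E^{\rm in}=(1-J)(\mathsf E-\mathsf E'),\qquad\mathsf E^{\rm sm}=J\mathsf E+(1-J)\mathsf E'.
$$
The first is supported in $x\le2\epsilon$. Its coefficients are at most $C/(1+|k|+|l|)$, because $|1-\widehat J|\le\min(2,\epsilon^9|\zeta|)$. The coefficients of the second are at most $C\epsilon^{-1}e^{-c\epsilon^5|\zeta|^{1/4}}$. ∎

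The derivative of $\mathcal F$ at $K$ is $\mathcal L+\mathcal V$, where
$$
\mathcal VH=([q]-2DK)H-2K\,DH.
$$
If $\|q\|_++\|K\|'_+\le\eta$, then $\|\mathcal VH\|_\star\le4\eta\|H\|_\star'$ by (A.2). Fix $\eta\le1$ with $8C\eta\le1$, where $C$ is the constant of Lemma A.1.

**Lemma A.2.** *Let $q$ be even in $x$, let $K,G\in\mathcal X_a$, and suppose $\|q\|_++\|K\|'_+\le\eta$ and $a+3\delta<1$. There are $H,F\in\mathcal X_{a+2\delta}$, with $F$ supported in $x\ge a+\delta$, such that $(\mathcal L+\mathcal V)H\equiv G+F$ and*
$$
\|H\|'_+\le\kappa_+(\delta)\|G\|_+,\qquad\|F\|_\star\le\kappa_\star(\delta)\|G\|_-\quad(\star=0,+).
$$

*Proof.* The series $H_1=\sum_{m\ge0}(-\mathcal E\mathcal V)^m\mathcal EG$ solves $(\mathcal L+\mathcal V)H_1\equiv G$. In its $m$th term, split $\mathcal E$ with $\epsilon=\delta/(2m+2)$:
$$
(-\mathcal E\mathcal V)^m\mathcal E=\mathcal E^{\rm in}(-\mathcal V\mathcal E^{\rm in})^m+\sum_{i=0}^m(-\mathcal E\mathcal V)^{m-i}\mathcal E^{\rm sm}(-\mathcal V\mathcal E^{\rm in})^i .
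$$
Since $\mathcal V$ preserves supports in $x$, the first part contributes nothing on $x\ge a+\delta$. On that set $H_1$ thus agrees with a function $H_2$ satisfying
$$
\|H_2\|'_\star\le\sum_m(m+1)2^{-m}\kappa_\star\Big(\frac\delta{2m+2}\Big)\|G\|_- .
$$
As $p\gamma\le1/2$, this is at most $\kappa_\star(\delta)\|G\|_-$ after increasing $p$.

Let $\chi$ be one on $[-5/4,a+\delta]$ and zero on $[a+2\delta,5/4]$. It commutes with $\mathcal V$, because $K\chi'=0$. Take $H=\chi H_1$ and $F=2\chi'\partial_xH_2+\chi''H_2$. ∎

### A.3. The potential and its GO solutions

Now fix $p$. Choose $b>0$ with $51b(p+2)\le1/2$, and put $\gamma=b/100$. For a large integer $\lambda_1$, define
$$
\lambda_{j+1}=\lambda_j^{50},\qquad M_j=\exp(\lambda_j^b),\qquad\delta_j=\lambda_j^{-51b},\qquad\xi_{j\ell}=\lambda_j^{20}+\ell,
$$
$$
q=\sum_{j\ge1}r_j,\qquad r_j(t,y)=4M_j^{-1/2}\sum_{\ell=1}^{\lambda_j}\cos(\xi_{j\ell}^2t)\sin(\xi_{j\ell}y)\sin(\ell y).\tag{A.3}
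$$
The frequencies of $r_j$ are at most $\lambda_j^{41}$, and there our weights are $M_j^{o(1)}$. Thus $\|r_j\|_+\le M_j^{-1/3}$. The potential $q$ is real and even, and $\|q\|_+\le\eta/4$ for large $\lambda_1$.

In the next two lemmas we drop the index $j$. We write $q^\flat=\sum_{i<j}r_i$, and let $\|\cdot\|_Z$ be the norm with weight $Z=\exp((|\zeta|/\lambda)^{1/4})$.

**Lemma A.3.** *For an amplitude $\alpha(t,x)$ and $\xi=\xi_\ell$, there is $W=\alpha e^{i\xi^2t}\sin(\xi y)+W^\sharp$, odd in $y$ and with no larger $x$-support than $\alpha$, such that $(\mathcal L+[q^\flat])W\equiv\mathcal R$ and*
$$
\|W^\sharp\|_0\le C\lambda^{-10}\|\alpha\|_Z,\qquad\|W\|_+'\le M^{o(1)}\|\alpha\|_Z,\qquad\|\mathcal R\|_+\le e^{-\lambda}\|\alpha\|_Z .
$$

*Proof.* Put $\alpha_0=\alpha$ and
$$
\alpha_{m+1}=\frac{\phi_0(y)}{2i\xi}\int_0^y(\mathcal L+[q^\flat])\alpha_m\,dy' .
$$
Then
$$
(\mathcal L+[q^\flat])\Big(e^{i\xi^2t+i\xi y}\sum_{m<\lambda}\alpha_m\Big)\equiv e^{i\xi^2t+i\xi y}(\mathcal L+[q^\flat])\alpha_{\lambda-1}.
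$$
Use the weights $Z^s$ with $1/2\le s\le1$. The operator $\phi_0\int_0^y$ and multiplication by $[q^\flat]$ are uniformly bounded for them. Lowering $s$ by $1/(2\lambda)$ bounds $\mathcal L$ by $C\lambda^{10}$. So each step gains $C\lambda^{10}/\xi\le C\lambda^{-10}$.

Also $(1+|\zeta|)w_+\le M^{o(1)}Z^{1/2}$. Taking the odd part in $y$ and dividing by $i$ gives $W$. ∎

**Lemma A.4.** *Let $F$ be odd in $y$ and supported in $a+\delta\le x\le a+2\delta$. There are $H,G'$, odd in $y$ and supported in $a\le x\le a+3\delta$, such that $(\mathcal L+[q])H\equiv-F+G'$ and*
$$
\|G'\|_-\le C\delta^{-2}\lambda^{-1}\|F\|_0,\qquad\|G'\|_++\|H\|_+'\le M^{1/2+o(1)}\|F\|_+ .
$$

*Proof.* Let $\chi$ be a cutoff of scale $\delta$ supported in $[a,a+3\delta]$, with $\chi F=F$. Let $\Pi$ project onto $|\zeta|\le\lambda$. Then
$$
\chi\Pi F=\sum_{\ell=1}^\lambda\alpha_\ell(t,x)\sin(\ell y),\qquad\sum_\ell\|\alpha_\ell\|_Z\le C\delta^{-1}\|F\|_0 .
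$$
The remainder $\chi(1-\Pi)F$ satisfies both bounds required of $G'$.

Take $H=M^{1/2}\sum W_\ell$, where $W_\ell$ is given by Lemma A.3 for $\alpha_\ell$ and $\xi_\ell$. Let $H^0$ be its leading part. Since $2\sin^2(\xi_\ell y)=1-\cos(2\xi_\ell y)$, formula (A.3) gives
$$
[r]H^0=-\chi\Pi F+\sum_{\ell,\zeta}c_{\ell\zeta}\,\alpha_\ell\,e^{i\zeta\cdot(t,x,y)},\qquad|\zeta|\ge\lambda^{20},\quad\sum_\zeta|c_{\ell\zeta}|\le C\lambda .
$$
Indeed, every term of $r(t,x)H^0$ has $y$-frequency $\pm\xi_\ell$. Every remaining term of $r(t,y)H^0$ has a nonzero time frequency $\xi_\ell^2\pm\xi_m^2$ or a $y$-frequency $\pm2\xi_\ell\pm\ell$.

The last sum therefore has $\|\cdot\|_-$ norm at most $C\lambda^{-18}\sum\|\alpha_\ell\|_Z$. The term $[r](H-H^0)$ has $\|\cdot\|_0$ norm at most $C\lambda^{-9}\sum\|\alpha_\ell\|_Z$. The errors $\mathcal R_\ell$ and the potentials $r_i$ with $i>j$ contribute at most $M^{-1}\|F\|_0$, even in $\|\cdot\|_+$.

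This proves the first estimate. The second follows from Lemma A.3 and (A.2). ∎

### A.4. Construction of the kernel

**Proposition A.1.** *For large $\lambda_1$ there are $x_*\in(0,d/4)$ and $C_*$ with the following property. For every small $\varepsilon>0$ there is $K\in\mathcal X_{d/2}$ with*
$$
\mathcal F(K)\equiv0,\qquad\|K\|'_+\le C_*\varepsilon,\qquad\operatorname{Re}K(0,x_*,x_*)\ge\varepsilon/2 .
$$

*Proof.* **Step 1: One correction.** Suppose that $K,G\in\mathcal X_a$, $\mathcal F(K)\equiv G$ and $\|K\|_+'\le\eta/2$. Apply Lemmas A.2 and A.4 at level $j$ and add the two functions $H$. On the second one, $\mathcal V$ acts as $[q]$, because $K=0$ for $x\ge a$.

Our parameters satisfy $\kappa_0(\delta)\delta^{-2}\le C\lambda^{1/2}$ and $\kappa_+(\delta)=M^{o(1)}$. We therefore obtain $H,G'\in\mathcal X_{a+3\delta}$ with $(\mathcal L+\mathcal V)H\equiv G+G'$ and
$$
\|G'\|_-\le\tfrac18\|G\|_-,\qquad\|G'\|_+\le M\|G\|_-,\qquad\|H\|_+'\le M\|G\|_+ .
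$$
The new error is $\mathcal F(K-H)\equiv-G'-2H\,DH$.

Put $\mathsf e=\|G\|_-+\|G\|_+/(8M)$. Then $\|H\|'_+\le8M^2\mathsf e$, and the new value of $\mathsf e$ is at most $\mathsf e/4+256M^4\mathsf e^2$. If $\mathsf e\le M^{-5}$, this is at most $\mathsf e/3$.

**Step 2: Iteration.** Suppose that $\|G\|_+\le\tau M_j^{-6}$ with $\tau\le1$. After $\lceil6\lambda_{j+1}^b\rceil$ corrections at level $j$, the error satisfies $\|G\|_+\le\tau M_{j+1}^{-6}$. The kernel has changed by at most $C\tau M_j^{-4}$ in $\|\cdot\|_+'$, and its support has advanced by at most $21\lambda_j^{-b}$.

Run through all levels, with $\lambda_1$ large. Start from $K_0,G_0\in\mathcal X_{d/4}$ with $\mathcal F(K_0)\equiv G_0$, $\|K_0\|'_+\le\eta/4$ and $\|G_0\|_+\le M_1^{-6}$. The iteration converges to an exact solution $K\in\mathcal X_{d/2}$, and
$$
\|K-K_0\|_+'\le M_1^3\|G_0\|_+.\tag{A.4}
$$

**Step 3: The initial kernel.** Apply Lemma A.3 at level $2$ to a cutoff $\alpha(x)$ that is supported in $[0,d/4]$ and equals one on $[d/16,d/8]$. Choose $x_*$ in the latter interval with $\sin(\xi x_*)=1$. Then $\operatorname{Re}W(0,x_*,x_*)\ge3/4$.

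Moreover, $(\mathcal L+[q])W$ is represented by an error of $\|\cdot\|_+$ norm at most $M_2^{-1/4}$. For $K_0=\varepsilon W$ and small $\varepsilon$, we thus have $\|G_0\|_+\le2\varepsilon M_2^{-1/4}$. By (A.4), $\|K-K_0\|'_+\le\varepsilon/4$. ∎

### A.5. Proof of Theorem 1.2

By (A.1), $L$ intertwines $P_q$ with $P_{q-2DK}$ on $[0,1]$. The second potential may be complex. We correct this by making the intertwiner unitary.

**Step 1: Factorization.** Put $K^*(t,x,y)=\overline{K(t,y,x)}$ and suppress $t$. On $L^2(0,1)$, the kernel $m$ of $LL^*-I$ equals $m_+$ for $x<y$ and $m_-$ for $x>y$, where
$$
m_+=K^*+\int_0^xK(x,z)K^*(z,y)\,dz,\qquad m_-=K+\int_0^yK(x,z)K^*(z,y)\,dz .
$$
Consider the Gelfand–Levitan equation
$$
S+m_++\int_x^yS(x,z)m_+(z,y)\,dz+\int_y^1S(x,z)m_-(z,y)\,dz=0.\tag{A.5}
$$
Multiply each of these four integrals by $\phi$, which changes nothing on $[0,1]^2$. They then define bounded bilinear maps for $\|\cdot\|_+$, as one checks on exponentials. A Neumann series gives a solution with $\|S+K^*\|_+=O(\varepsilon^2)$.

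On $0\le x\le y\le1$, equation (A.5) gives $S=0$ for $y\ge d/2$. It also gives $S(0,y)=0$, because $m(0,y)=0$ and $m$ is small.

Put $Ru=u+\int_x^1S(x,y)u(y)\,dy$. Equation (A.5) says that $RLL^*-I$ is a lower triangular integral operator. Then so is $RLL^*R^*-I$, which is self-adjoint and hence zero. Thus the invertible operator $U(t)=RL$ is unitary. The kernel of $U-I$ is supported in $[0,d/2]^2$. Both $U$ and $U^*$ preserve smoothness, $H^1$, and the Dirichlet condition at zero.

**Step 2: The new potential is real.** Define $q_\varepsilon=q-2DK+2DS$. The computation behind (A.1) shows that $P_{q_\varepsilon}R-RP_{q-2DK}$ is an upper triangular integral operator. Hence, on smooth functions that vanish at $x=0$,
$$
UP_qU^*=P_{q_\varepsilon}-\mathcal N(t),
$$
where $\mathcal N(t)$ is upper triangular with bounded kernel.

The left side is formally symmetric, so $2i\operatorname{Im}q_\varepsilon=\mathcal N-\mathcal N^*$. A compact multiplication operator on $L^2(0,1)$ vanishes, so $q_\varepsilon$ is real. Then $\mathcal N$ is self-adjoint and triangular, hence zero. Therefore
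$$
P_{q_\varepsilon}U=UP_q.\tag{A.6}
$$
We have $q_\varepsilon=q$ on $[d/2,1]$ and $q_\varepsilon\to q$ in $C^\infty$. Moreover,
$$
\int_0^{x_*}(q_\varepsilon-q)(0,x)\,dx=-4\operatorname{Re}K(0,x_*,x_*)+O(\varepsilon^2)\le-\varepsilon .
$$
By continuity, the two potentials differ on every interval $(0,T)$.

**Step 3: The DN maps.** Let $\chi$ be a real cutoff that equals one on $[0,d/2]$ and vanishes for $x\ge d$. Set $V=\chi q$ and $V_\varepsilon=\chi q_\varepsilon$. Multiplication by $(1-\chi)q$ commutes with $U$, so (A.6) holds for $V$ and $V_\varepsilon$.

Let $U$ act in $x_1$ on $(0,d)\times\Omega'$ and as the identity on the rest of $\Omega$. It commutes with the transverse Laplacian. Let $u$ solve the linear problem for $V$ with data $f$ on $\Gamma_1$. Then $Uu\in X\cap L^\infty_tH^1$ has the same initial and boundary values.

For $\varphi\in C_c^\infty(Q)$, the function $U^*\varphi$ vanishes on $\Sigma$. Its support meets $\Sigma$ only in $\{x_1=0\}$, where $u=0$. Consequently
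$$
\langle Uu,(i\partial_t+\Delta+V_\varepsilon)\varphi\rangle=\langle u,(i\partial_t+\Delta+V)U^*\varphi\rangle=0 .
$$
So $Uu$ is the solution for $V_\varepsilon$. It equals $u$ for $x_1>d/2$, and the Neumann data on $\Gamma_2$ agree. ∎
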